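\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[margin=3.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\hH}{\widehat{\mathcal{H}}}
\newcommand{\bX}{\overline{X}}
\newcommand{\bpi}{\overline{\pi}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\LC}{\nabla^{\rm L.C.}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Primitive forms via Gaussian expansions]
{Primitive forms on the Hurwitz spaces via Gaussian expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Milanov's correspondence between primitive
forms for a generic family of Hurwitz covers and semi-simple Frobenius
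structures on open subsets of its base. The Gauss--Manin connection
and Dubrovin's connection each have a formal orthonormal basis in
which they are diagonal. When the two bases are identified, the unit
vector field becomes the primitive form.
\end{abstract}
\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
A primitive form in the sense of K. Saito \cite{Sa} equips the base of
a family of functions with a Frobenius structure. Milanov set up this
theory for a generic family of branched coverings of $\PP^1$ and
proved a converse \cite[Theorem 2.5]{Mi1}. If primitive forms are
allowed to be formal power series in $z$, then they produce every
semi-simple Frobenius structure whose canonical coordinates are the
branch points.

The only earlier proof known to us is the original one, which occupies
Sections 3--5 of \cite{Mi1}. It begins with a period isomorphism and
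an excision principle for the completed twisted de Rham cohomology
$\hH$. A basis of $\hH$ is then built from the fundamental
bi-differential of the curve. Its orthonormality rests on a uniqueness
theorem for the higher residue pairing and on a bilinear identity for
oscillatory integrals. The Gauss--Manin connection is computed in this
basis with Rauch's variational formula. Finally, the axioms of a
primitive form are rewritten as six families of equations, which are
reduced to the Darboux--Egoroff system.

These steps can be avoided by choosing a different basis. A class in
$\hH$ is determined by its formal Gaussian integrals at the $N$
critical points, and these can be prescribed arbitrarily. Hence $\hH$
has an orthonormal basis $\eps_1,\dots,\eps_N$ in which the
Gauss--Manin connection is diagonal. Dubrovin's connection has a basis
$\rho_1,\dots,\rho_N$ with the same properties, which is found from an
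ordinary differential equation in $z$. The primitive form is the image
of the unit vector field $e$ under $\rho_k\mapsto\eps_k$, that is,
\[
\omega=\sum_{k=1}^N \big(e,\rho_k(-z)\big)\,\eps_k .
\]

\subsection{Organization of the paper}
Section \ref{sec:results} contains the definitions and the theorem.
The basis $\eps_k$ is constructed in Section \ref{sec:gb}. In Section
\ref{sec:pf} we construct the basis $\rho_k$ and prove the
correspondence. The only outside result used there is the standard
vanishing theorem \eqref{vanishing}. We take nothing from \cite{Mi1}
except definitions.

The ideas behind both bases are known, and our contribution is to show
that together they prove the theorem. The relation between higher
residues and stationary phase goes back to Pham \cite{Ph}. Coates,
Corti, Iritani, and Tseng \cite[Section 6]{CCIT} use formal Gaussian
integrals to solve the Gauss--Manin system and to define the pairing.
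The series $\rho_k$ form the asymptotic solution of Dubrovin \cite{Du}
and Givental \cite[Proposition 1.1]{G}. The closest general statement
is that of David and Hertling \cite[Section 2.2]{DH}: two semi-simple
(TEP)-structures of the same weight and with the same eigenvalues, over
a simply connected base, are formally isomorphic in $2^N$ ways. The
passage from a primitive form to a Frobenius structure is K. Saito's
(see \cite{He}). We prove directly all that we need of these facts.

The proof in \cite{Mi1} describes a Frobenius structure by square
roots of the diagonal entries of its metric, and so does ours. Such
roots clearly exist on a simply connected set. Their existence on an
arbitrary open set is not discussed in \cite{Mi1}, so in Section
\ref{sec:roots} we deduce it from the Painlev\'e property of the
Schlesinger equations. A reader who takes the roots as given, as in
\cite{Mi1}, can omit that section.

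We do not treat the results of \cite{Mi1} on polynomial primitive
forms and topological recursion. They depend on the global geometry of
the covering, which is what the basis used there records.

\section{Statement of the main result}\label{sec:results}

\subsection{The family of branched coverings}
Fix a covering $\Sigma\to\PP^1$ by a compact Riemann surface of genus
$g$, with $N$ finite branch points, all of them simple. Let $B$ be the
universal cover of $\{u\in\CC^N\ |\ u_i\neq u_j \text{ for } i\neq j\}$
and put $\partial_i=\partial/\partial u_i$. Moving the finite branch
points gives a family of coverings
\[
(\bpi,F):\bX\to B\times\PP^1 .
\]
Here $\bpi$ is a proper submersion with fibers of genus $g$, and $F$ is
a meromorphic function, whose polar divisor we denote by $D_\infty$.
On $\bX$ we write $d$ for the differential along the fibers. The zero
divisor $C$ of $dF$ is the union of disjoint sections $C_1,\dots,C_N$,
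which do not meet $D_\infty$. Near $C_k$ there is a fiber coordinate
$t_k$ such that
\[
F=u_k+\tfrac12 t_k^2 .
\]
It is unique up to sign, and we fix the sign along all of $C_k$, using
that $B$ is simply connected.

Serre duality and Grauert's theorem \cite[Section 10.5]{GR} give, for
a line bundle $L$ on $\bX$,
\begin{equation}\label{vanishing}
R^1\bpi_*L=0\quad\text{if $L$ has degree $>2g-2$ on every fiber.}
\end{equation}

\subsection{Saito structure}
Let $\A^p$ ($p=0,1$) be the direct image on $B$ of the sheaf of
relative meromorphic $p$-forms with poles only along $D_\infty$. Put
\[
d_F=zd+dF\wedge\,,\qquad \hH=\A^1[\![z]\!]\,/\,d_F\A^0[\![z]\!].
\]
By \eqref{vanishing} for $L=\T_{\bX/B}(mD_\infty)$ with $m\gg0$, the
field $\partial_i$ lifts, locally on $B$, to a vector field $v_i$ on
$\bX$ with poles only along $D_\infty$. The {\em Gauss--Manin
connection} is the rule for differentiating $\int e^{F/z}\psi$, namely
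\begin{equation}\label{GM}
z\nabla_i[\psi]=\big[(z\operatorname{Lie}_{v_i}+v_i(F))\psi\big],
\qquad
z^2\nabla_{\partial_z}[\psi]=\big[(z^2\partial_z-F)\psi\big].
\end{equation}
The first formula agrees with the one in \cite[Section 3.2]{Mi1} by
Cartan's identity. Let ${}^*$ be the substitution $z\mapsto -z$. The
{\em higher residue pairing} \cite[Section 4.1]{Mi1} is
\begin{equation}\label{K}
K([\psi_1],[\psi_2])=z\sum_{k=1}^N\operatorname{res}_{C_k}\phi\,\psi_2^*,
\qquad d_F\phi=\psi_1 .
\end{equation}
Here $\phi$ is the unique solution that is a power series in $z$; its
coefficients may have poles along $C$. We write
$K=\sum_{n\geq0}K^{(n)}z^{n+1}$. Proposition \ref{prop:gb} will show in
particular that $\nabla$ and $K$ do not depend on the choices made,
and that $\hH$ has no $z$-torsion, so that we may invert $z$.

\subsection{Primitive forms and Frobenius structures}
Let $V\subset B$ be open. Put
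\[
\partial_i\bullet\partial_j=\delta_{ij}\partial_j,\qquad
e=\sum_i\partial_i,\qquad E=\sum_i u_i\partial_i .
\]
A {\em semi-simple Frobenius structure} on $V$ with canonical
coordinates $u_i$ has this product, unit, and Euler field. It is
specified by a non-degenerate holomorphic metric $(\ ,\ )$, diagonal in
the frame $\partial_i$, subject to three conditions (see \cite{Du} and
\cite[Section 2.3]{Mi1}).
\begin{enumerate}
\item[(F1)] The Levi--Civita connection satisfies $\LC e=0$.
\item[(F2)] The operator $\theta=\LC E-(1-D/2)$ is skew-symmetric for
some constant $D$.
\item[(F3)] Dubrovin's connection
\[
\tn_i=\LC_i+z^{-1}\partial_i\bullet\,,\qquad
\tn_{z\partial_z}=z\partial_z-\theta-z^{-1}E\bullet
\]
is flat.
\end{enumerate}
We call such a metric a {\em Frobenius metric}. The operator $\theta$
need not be diagonalizable.

The {\em leading coefficients} of a class $\omega\in\hH(V)$ are the
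functions $c_k\in\O_B(V)$ obtained by restricting $\psi/dt_k$ to $z=0$
and $t_k=0$, where $\psi$ is any local representative of $\omega$. Put
$\omega_i=z\nabla_i\omega$. The class $\omega$ is a {\em primitive
form} if its leading coefficients vanish nowhere and, for all $i,j,k$,
\begin{enumerate}
\item[(PF1)] $K^{(n)}(\omega_i,\omega_j)=0$ for $n\geq1$;
\item[(PF2)] $K^{(n)}(z\nabla_i\omega_j,\omega_k)=0$ for $n\geq2$;
\item[(PF3)] $K^{(n)}(z^2\nabla_{\partial_z}\omega_j,\omega_k)=0$ for $n\geq2$;
\item[(PF4)] $\nabla_{z\partial_z+E}\,\omega=r\omega$ for some constant $r$;
\item[(PF5)] $\omega_1+\cdots+\omega_N=\omega$.
\end{enumerate}
The metric {\em associated} to $\omega$ is
$(\partial_i,\partial_j)=K^{(0)}(\omega_i,\omega_j)$.

\begin{theorem}[Milanov]\label{t1}
Let $V\subset B$ be any open subset.

a) Taking leading coefficients is a bijection from the primitive forms
in $\hH(V)$ to the tuples $(c_1,\dots,c_N)\in\O_B(V)^N$ such that
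$\sum_k c_k^2\,du_k^2$ is a Frobenius metric. This is the metric
associated to the primitive form, and $D=1-2r$.

b) Every semi-simple Frobenius structure on $V$ with canonical
coordinates $u_1,\dots,u_N$ is associated to a primitive form in
$\hH(V)$.
\end{theorem}

Part b) is \cite[Theorem 2.5]{Mi1}, and part a) is the one-to-one
correspondence obtained in its proof.

\section{Good basis}\label{sec:gb}

Let $\psi=\sum_{m\geq 0}a_m(u,z)\,t^m\,dt$, where $t=t_k$, be a power
series in $z$ whose coefficients are relative forms holomorphic near
$C_k$. Define
\[
S_k(\psi)=\sum_{n\geq0}(2n-1)!!\,(-z)^n\,a_{2n}(u,z)\ \in\ \O_B[\![z]\!],
\qquad (-1)!!=1 .
\]
This is the Gaussian integral $(-2\pi z)^{-1/2}\int e^{t^2/2z}\psi$
computed term by term. It vanishes on
$d_Ft^m=(mzt^{m-1}+t^{m+1})dt$ for every $m\geq 0$, so
$S_k\circ d_F=0$.

\begin{proposition}\label{prop:gb}
The map $S=(S_1,\dots,S_N):\hH\to\O_B[\![z]\!]^N$ is an isomorphism, and
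\begin{align}
S_k\circ z\nabla_i&=(z\partial_i+\delta_{ik})\circ S_k,\label{S-u}\\
S_k\circ z^2\nabla_{\partial_z}&=(z^2\partial_z+z/2-u_k)\circ S_k,\label{S-z}\\
K(\alpha,\beta)&=z\sum_k S_k(\alpha)\,S_k(\beta)^*.\label{S-K}
\end{align}
\end{proposition}

\begin{proof}
Suppose that $\psi\in\A^1[\![z]\!]$ and $S(\psi)=0$. Then $\psi|_{z=0}$
vanishes along $C$, so it equals $h_0\,dF$ with $h_0\in\A^0$. Hence
$\psi=d_Fh_0+z\psi'$, and again $S(\psi')=0$. Repeating this step gives
$\psi=d_F\sum_n h_nz^n$. Thus $S$ is injective.

By \eqref{vanishing} for $L=\Omega^1_{\bX/B}(mD_\infty-C)$ with $m>N$,
locally on $B$ there are forms $\alpha_j\in\A^1$ whose value along
$C_k$ is $\delta_{jk}dt_k$. The matrix
$S_k(\alpha_j)=\delta_{jk}+O(z)$ is invertible, so $S$ is surjective.

The three formulas are computations near $C_k$. Write $\psi=a\,dt$ and
$v_i=\partial_i+b\,\partial_t$ in the coordinates $(u,t)$. Then
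\[
(z\operatorname{Lie}_{v_i}+v_i(F))\psi
=(z\partial_ia+\delta_{ik}a)\,dt+d_F(ab),
\]
which gives \eqref{S-u}. Formula \eqref{S-z} follows from \eqref{GM}
and the identity
\[
S_k\big(-\tfrac12t^{2}\cdot t^{2n}dt\big)
=(n+\tfrac12)\,z\,S_k(t^{2n}dt)
=(z^2\partial_z+z/2)\,S_k(t^{2n}dt).
\]
Finally, apply the division argument of the first paragraph, near
$C_k$ only, to the form $\psi_1-S_k(\psi_1)dt$. It gives
$\psi_1=S_k(\psi_1)dt+d_Fh$, where $h$ has no pole along $C_k$. The
function $\phi$ in \eqref{K} is therefore
\[
\phi=h+S_k(\psi_1)\sum_{n\geq0}(2n-1)!!\,z^n\,t^{-2n-1},
\]
because $d_F$ of the last sum telescopes to $dt$. Hence
$\operatorname{res}_{C_k}\phi\,\psi_2^*=S_k(\psi_1)S_k(\psi_2)^*$,
which gives \eqref{S-K}.
\end{proof}

Let $\eps_1,\dots,\eps_N$ be the basis of $\hH$ defined by
$S_j(\eps_k)=\delta_{jk}$. The proposition says that
\begin{equation}\label{eps}
z\nabla_i\eps_k=\delta_{ik}\eps_k,\qquad
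\nabla_{z\partial_z}\eps_k=\Big(\frac12-\frac{u_k}{z}\Big)\eps_k,\qquad
K(\eps_k,\eps_l)=z\delta_{kl}.
\end{equation}
In particular, $\nabla$ is flat, and the Leibniz rule
$vK(\alpha,\beta)=K(\nabla_v\alpha,\beta)+K(\alpha,\nabla_v\beta)$ holds
for $v=\partial_i$ and $v=z\partial_z$.

\section{Primitive forms}\label{sec:pf}

\subsection{Diagonalizing Dubrovin's connection}
Let $\sum_kc_k^2\,du_k^2$ be a Frobenius metric on $V$. For Laurent
series $x,y$ in $z$ with coefficients in $\T_V$, put
$\langle x,y\rangle=(x,y^*)$. The operators $\partial_i\bullet$ are
symmetric and $\theta$ is skew-symmetric, so
\begin{equation}\label{Leibniz}
v\langle x,y\rangle=\langle\tn_vx,y\rangle+\langle x,\tn_vy\rangle
\qquad\text{for } v=\partial_i \text{ and } v=z\partial_z .
\end{equation}

\begin{lemma}\label{le:rho}
For each $k$ there is a unique $\rho_k\in\T_V(V)[\![z]\!]$ such that
\begin{equation}\label{rho}
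\tn_{z\partial_z}\rho_k=-\frac{u_k}{z}\,\rho_k,\qquad
\rho_k=c_k^{-1}\partial_k+O(z).
\end{equation}
Moreover, $\langle\rho_k,\rho_l\rangle=\delta_{kl}$ and
$z\tn_i\rho_k=\delta_{ik}\rho_k$.
\end{lemma}

\begin{proof}
Put $L_k=\tn_{z\partial_z}+u_k/z$. For
$x=\sum_{n\geq0}x_nz^n$, the equation $L_kx=0$ reads
\[
(E\bullet-\,u_k)\,x_0=0,\qquad (E\bullet-\,u_k)\,x_{n+1}=(n-\theta)\,x_n .
\]
We use superscripts for components in the frame $\partial_j$. The first
equation says that $x_0^j=0$ for $j\neq k$. Since $\theta$ is
skew-symmetric for a diagonal metric, its diagonal entries vanish, and
the second equation becomes
\[
(u_j-u_k)\,x_{n+1}^j=n\,x_n^j-(\theta x_n)^j\quad(j\neq k),\qquad
n\,x_n^k=\sum_{j\neq k}\theta^k_j\,x_n^j .
\]
The last relation holds automatically for $n=0$. The remaining ones
determine $x_1,x_2,\dots$ in turn from an arbitrary $x_0^k$. Thus
$\rho_k$ exists and is unique, and every power series killed by $L_k$
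is $\rho_k$ times a function of $u$ alone.

By \eqref{Leibniz}, the series $P=\langle\rho_k,\rho_l\rangle$ satisfies
$z^2\partial_zP=(u_l-u_k)P$. If $k\neq l$, then $P$ can have no lowest
non-zero term, so $P=0$. If $k=l$, then $P$ equals its constant term,
which is $1$.

The operators $L_k$ and $\tn_i-\delta_{ik}/z$ commute, since they are
components of the flat connection $\tn-d(u_k/z)$. Hence $L_k$ kills
$x=(\tn_i-\delta_{ik}/z)\rho_k$. This $x$ is a power series, because
$\partial_i\bullet\partial_k=\delta_{ik}\partial_k$. Therefore
$x=h(u)\rho_k$ for some function $h$, and \eqref{Leibniz} gives
\[
0=\partial_i\langle\rho_k,\rho_k\rangle
=(h+\delta_{ik}/z)+(h-\delta_{ik}/z)=2h. \qedhere
\]
\end{proof}

\subsection{From a Frobenius structure to a primitive form}\label{sec:exist}
Let $\Phi:\T_V[\![z]\!]\to\hH|_V$ be the $\O_V[\![z]\!]$-linear
isomorphism with $\Phi(\rho_k)=\eps_k$. Comparing Lemma \ref{le:rho}
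with \eqref{eps}, we get
\[
K(\Phi x,\Phi y)=z\langle x,y\rangle,\qquad
\nabla_i\Phi=\Phi\tn_i,\qquad
\nabla_{z\partial_z}\Phi=\Phi\big(\tn_{z\partial_z}+\tfrac12\big).
\]
Define
\begin{equation}\label{omega}
\omega=\Phi(e)=\sum_k\langle e,\rho_k\rangle\,\eps_k .
\end{equation}
Its leading coefficients are $(e,c_k^{-1}\partial_k)=c_k$. By (F1) we
have $\omega_i=\Phi(z\tn_ie)=\Phi(\partial_i)$. This gives (PF5). It
also gives $K(\omega_i,\omega_j)=z(\partial_i,\partial_j)$, so (PF1)
holds and the associated metric is the given one. Axioms (PF2) and
(PF3) hold because the arguments of $\Phi$ in
\[
z\nabla_i\omega_j=\Phi\big(\partial_i\bullet\partial_j+z\LC_i\partial_j\big),
\qquad
z^2\nabla_{\partial_z}\omega_j
=\Phi\big(-u_j\partial_j+z(\tfrac12-\theta)\partial_j\big)
\]
have degree at most $1$ in $z$. Finally, $\LC_eE=[e,E]=e$ implies
$\theta e=\frac D2e$, so
\[
\nabla_{z\partial_z+E}\,\omega=\Phi\big((\tfrac12-\theta)e\big)
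=\tfrac{1-D}{2}\,\omega .
\]
This is (PF4). Hence $\omega$ is a primitive form.

\subsection{From a primitive form to a Frobenius structure}\label{sec:converse}
Now let $\omega$ be any primitive form on $V$, with leading
coefficients $c_k$. We show that $\sum_kc_k^2\,du_k^2$ is a Frobenius
metric and that $\omega$ is given by \eqref{omega}.

By \eqref{eps} we have $\omega_k=c_k\eps_k+O(z)$. So
$\Pi(\partial_k)=\omega_k$ defines an isomorphism
$\Pi:\T_V[\![z]\!]\to\hH|_V$, and the associated metric is
$\sum_kc_k^2\,du_k^2$. Axiom (PF1) says that
$K(\Pi x,\Pi y)=z\langle x,y\rangle$. Axioms (PF2) and (PF3) then say
that the matrices of $z\nabla_i$ and $z^2\nabla_{\partial_z}$ in the
basis $\omega_k$ have degree at most $1$ in $z$. Their constant terms
can be read from \eqref{eps}. Thus
\[
\Pi^{-1}\nabla_i\Pi=\nabla'_i+z^{-1}\partial_i\bullet\,,\qquad
\Pi^{-1}\big(\nabla_{z\partial_z}-\tfrac12\big)\Pi
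=z\partial_z-\theta'-z^{-1}E\bullet
\]
for some connection $\nabla'$ and some endomorphism $\theta'$ of $\T_V$.

The Leibniz rule for $K$ shows that $\nabla'$ preserves the metric and
that $\theta'$ is skew-symmetric. Since
$\nabla_i\omega_j=\nabla_j\omega_i$, the connection $\nabla'$ has no
torsion, so $\nabla'=\LC$. By (PF5) we have $\omega=\Pi(e)$, and then
$z\nabla_i\omega=\Pi(\partial_i)$ gives (F1).

The vector fields $z\partial_i$ and $z\partial_z+E$ commute, so (PF4)
implies $\nabla_{z\partial_z+E}\,\omega_i=r\omega_i$. In other words,
\[
\theta'\partial_i=\LC_E\partial_i+(\tfrac12-r)\,\partial_i
=\LC_iE-(\tfrac12+r)\,\partial_i .
\]
Hence $\theta'=\theta$ with $D=1-2r$, which gives (F2). We have now
identified $\tn$ with the flat connection
$\Pi^{-1}(\nabla-\frac{dz}{2z})\Pi$, which gives (F3).

By \eqref{eps}, the series $\Pi^{-1}(\eps_k)$ satisfies \eqref{rho}, so
it equals $\rho_k$. Therefore $\Pi=\Phi$ and $\omega=\Phi(e)$.

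\begin{proof}[Proof of Theorem \ref{t1}]
The constructions of Sections \ref{sec:exist} and \ref{sec:converse}
are inverse to each other, which proves a). For b), write the given
metric as $\sum_kc_k^2\,du_k^2$ and apply a). This is clearly possible
if $V$ is simply connected, and it is possible in general by Lemma
\ref{le:roots} below.
\end{proof}

\section{Square roots of the metric}\label{sec:roots}

This section is independent of Sections \ref{sec:gb} and \ref{sec:pf}.
We use two classical facts about the Schlesinger equations for square
matrices $A_1(u),\dots,A_N(u)$,
\begin{equation}\label{Schl}
dA_k=[\Gamma_k,A_k],\qquad
\Gamma_k=\sum_{j\neq k}A_j\,d\log(u_j-u_k).
\end{equation}
\begin{enumerate}
\item[(S1)] For arbitrary initial values at a point of $B$ there is a
unique local solution, and it extends meromorphically to $B$ (Malgrange
\cite{Mal}; see also \cite[Section 4]{Mi2}).
\item[(S2)] For a Frobenius metric, the matrices of the operators
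$A_j=(\partial_j\bullet)\circ(\theta-\frac12)$ in a local $\LC$-flat
frame solve \eqref{Schl}. This expresses the flatness of the dual of
the second structure connection \cite[Theorem 1.12]{MM}.
\end{enumerate}

\begin{lemma}\label{le:roots}
For a Frobenius metric on any open subset $V\subset B$, each function
$(\partial_k,\partial_k)$ has a holomorphic square root on $V$.
\end{lemma}

\begin{proof}
We may assume that $V$ is connected. Fix $k$, a point $u^\circ\in V$,
and a flat frame near $u^\circ$, and let $A_j$ be as in (S2). The image
of $A_j$ is spanned by $\partial_j$. Since $\theta$ has zero diagonal,
$A_k\partial_k=-\frac12\partial_k$, and so $A_k^2+\frac12A_k=0$.

Let $\widehat A_j$ be the solution of \eqref{Schl} of size $N+1$ whose
value at $u^\circ$ is
\[
\widehat A_j=\begin{bmatrix}A_j&y_j\\ 0&-\frac12\delta_{jk}\end{bmatrix},
\qquad y_j(u^\circ)=\delta_{jk}\,\partial_k .
\]
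The equations preserve block triangular form, and the diagonal blocks
solve \eqref{Schl} by themselves. By uniqueness, $\widehat A_j$ has the
displayed shape for all $u$ near $u^\circ$, with some columns $y_j(u)$.
Hence
\[
\widehat A_k^{\,2}+\tfrac12\widehat A_k
=\begin{bmatrix}0&\xi\\0&0\end{bmatrix},\qquad \xi=A_ky_k .
\]
The vector $\xi$ is proportional to $\partial_k$ and is non-zero at
$u^\circ$. By (S1) its components extend meromorphically to $B$.

Every polynomial in $\widehat A_k$ satisfies the same commutator
equation as $\widehat A_k$. This gives $d\xi=\Gamma_k\xi$. The image of
$\Gamma_k$ is orthogonal to $\partial_k$, so $(\xi,\xi)$ is a non-zero
constant. The unit and the metric are constant in the flat frame, so
\[
c_k=(\xi,e)\big/\sqrt{(\xi,\xi)}
\]
extends meromorphically to $B$. The identity
$c_k^2=(\partial_k,\partial_k)$ holds near $u^\circ$, hence on all of
$V$. In particular, $c_k$ is holomorphic on $V$.
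\end{proof}

\end{document}
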